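# Homogeneous Massive Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ghost-free massive gravity with a Minkowski reference metric has no evolving flat or closed FRW solution whose Stückelberg fields share the symmetries of the metric. We remove the assumption on the Stückelberg fields. In a closed FRW universe the mass term is necessarily a cosmological constant. In an evolving flat one, for all couplings off one curve, the only alternative is an explicit family that no mixture of ordinary fluids can support.

We then show that an arbitrarily small anisotropy lifts the obstruction. For generic couplings, every finite stretch of flat FRW expansion with $\dot H<0$ is the $m\to0$ limit of exact, spatially homogeneous solutions, in which one translation acts on the Stückelberg fields as a boost. For an open set of couplings, some of these solutions propagate all five graviton polarizations with no ghost or gradient instability at arbitrarily large $H/m$. This stability can last for any prescribed number of e-folds if $-1/3<w<-1/6$, and for a tenfold expansion if $w=0$.

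## 1 Introduction and Summary

This work asks how close to an FRW universe one can get in the ghost-free massive gravity of Refs. [1, 2], with its original Minkowski reference metric. D'Amico et al. [3] showed that the constraint which removes the sixth mode also freezes the scale factor of a flat FRW metric, provided the four Stückelberg fields $\phi^a$ are homogeneous and isotropic. Assuming the Vainshtein mechanism, they argued that nearly FRW evolution should nevertheless occur inside domains of size $1/m$, at densities well above $\rho_{\rm co}=3m^2M_{\rm Pl}^2$. They also found an exact solution with inhomogeneous $\phi^a$, on which the mass term is a cosmological constant.

Many more solutions of this self-accelerated type are now known, both open [4, 5] and with spherically symmetric $\phi^a$ [6]. On the fully isotropic ones three polarizations have no kinetic term, and a small anisotropy produces a ghost [7, 8]. A curved reference metric allows another branch, on which the Higuchi bound conflicts with $H\gg m$ [9]. A de Sitter reference metric also allows ghost-free backgrounds near an anisotropic attractor, although two kinetic terms vanish on the attractor itself [8].

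The most general treatment of flat FRW solutions that we know is that of Heisenberg et al. [10]. It assumes that the matrix $X=\sqrt{g^{-1}f}$ is homogeneous and isotropic, and finds strongly coupled perturbations. As its authors point out, the Einstein equations do not imply this assumption on $X$.

Here we establish three results, stated precisely in Sections 2–4.

**(I) A no-go with no ansatz for $\phi^a$ or $X$.** If the metric is exactly closed FRW, or exactly flat FRW and evolving, the mass term is a cosmological constant. In the flat case we exclude one curve in the space of couplings, and there is one exceptional family. We find that family in full and show that it is incompatible with any mixture of fluids with constant $w\ge-1$.

**(II) Homogeneous solutions arbitrarily close to FRW.** The Stückelberg configuration singled out by (I) is

$$
\phi^0=\tau(t)\cosh cz,\qquad \phi^3=\tau(t)\sinh cz,\qquad \phi^{1,2}=b\,x^{1,2}, \tag{1}
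$$

with constants $b,c$. Once the metric is allowed a shear of order $m^2$, this configuration accommodates any flat expansion history with $\dot H<0$ over any finite time interval, for generic couplings. The solutions are homogeneous on all of space, so no domains have to be matched.

**(III) Stability.** We derive a short-distance stability criterion for these solutions. We then exhibit cases in which all five polarizations propagate with positive energy while $H/m$ is as large as desired. To our knowledge these are the first such cosmologies in the theory with a Minkowski reference metric and minimally coupled matter.

Several ingredients have precedents. The configuration (1) is a two-dimensional version of the Milne slicing of Refs. [4, 5]. There the boost rate is tied to the spatial curvature, whereas $c$ is free. Anisotropic reference metrics were considered in Ref. [11], and pairs of an FRW and a Bianchi I metric in bigravity in Ref. [12]. The idea that a nontrivial Stückelberg background can give the helicity-0 mode a healthy kinetic term is due to de Rham, Tolley and Zhou [13], who worked near flat space. Curved backgrounds were examined in the same spirit in Ref. [14].

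We do not obtain a stable history running from the radiation era to the present. The limits of (III) are described at the end of Section 4.

## 2 Massive GR and FRW Cosmology

We set $M_{\rm Pl}=1$ and write $f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$. Throughout, the fields are smooth and $X=\sqrt{g^{-1}f}$ is the principal root, whose eigenvalues have positive real part. Up to a total derivative, the Lagrangian is

$$
\mathcal L=\sqrt{-g}\left[\tfrac12R-m^2V(X)\right]+\mathcal L_{\rm matter},\qquad V=\sum_{n=0}^3\beta_ne_n(X), \tag{2}
$$

where $e_n$ are the elementary symmetric polynomials. In terms of the couplings of Ref. [3],

$$
\beta_1=3+9\alpha_3+12\alpha_4,\qquad \beta_2=-1-6\alpha_3-12\alpha_4,\qquad \beta_3=3\alpha_3+12\alpha_4 ,
$$

so that $\beta_1+2\beta_2+\beta_3=1$. We define $\Delta=\beta_2^2-\beta_1\beta_3$.

The stress tensor of the mass term is $-m^2Y^\mu{}_\nu$, with

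$$
Y=\sum_{n=0}^3\beta_n\sum_{j=0}^n(-1)^je_{n-j}(X)X^j .
$$

Its conservation is equivalent to the equations for $\phi^a$. If $X$ has eigenvalues $\lambda_a$, then $Y$ has eigenvalues $Y_a=U(\lambda_b,\lambda_c,\lambda_d)$. Here $a,b,c,d$ are distinct, and $U=\sum\beta_ne_n$ in three variables. Since $U$ is affine in each argument,

$$
Y_a-Y_b=(\lambda_b-\lambda_a)P_{ab},\qquad P_{ab}=P(\lambda_c,\lambda_d),\qquad P(x,x')=\beta_1+\beta_2(x+x')+\beta_3xx'. \tag{3}
$$

### 2.1 Proof of the no-go for arbitrary Stückelberg fields

Let $g$ be FRW with complete spatial slices, and let the matter stress tensor be homogeneous and isotropic. By the Einstein equations, the mass term is then a comoving perfect fluid with density $\rho_K(t)$ and pressure $p_K(t)$. No symmetry is imposed on $\phi^a$. We prove the following.

**(I)** *If the slices are closed, then $\rho_K=-p_K$ is constant, for all couplings.*

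*If the slices are flat, assume that $\Delta\neq0$ or $\beta_2=\beta_3=0$. On any time interval where $\dot\rho_K\ne0$, the $\phi^a$ take the form (1), up to a spatial isometry and an internal Poincaré transformation, and $a(t)$ obeys eq. (A2). No such interval exists if the matter is a finite mixture of separately conserved fluids with constant $w\geq-1$. For such matter $\rho_K$ is constant, and $p_K=-\rho_K$ wherever $H\ne0$.*

Consider a time at which $\rho_K+p_K\neq0$. Then $\partial_t$ spans a one-dimensional eigenspace of $Y$. Since $X$ commutes with $Y$, we have $X\partial_t=N\partial_t$. Moreover, $X$ restricts to a symmetric operator on the slice, with eigenvalues $\lambda_i>0$. The slice is therefore spacelike for $f$.

It follows that $(\phi^1,\phi^2,\phi^3)$ is a local diffeomorphism from the slice to $\mathbb R^3$. This is impossible on a compact slice, where $\phi^1$ has a maximum. Hence $\rho_K+p_K\equiv0$ in a closed universe, and conservation makes $\rho_K$ constant.

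Now let the slices be flat, and pass to their universal cover $\mathbb R^3$. On an interval where $\dot\rho_K\neq0$, both $H$ and $\rho_K+p_K$ are nonzero.

**The eigenvalues depend only on time.** By (3), equality of the three pressures gives

$$
(\lambda_i-\lambda_j)P(N,\lambda_k)=0,\qquad m^2(\lambda_i-N)P(\lambda_j,\lambda_k)=\rho_K+p_K\neq0, \tag{4}
$$

for distinct $i,j,k$. If $\beta_2=\beta_3=0$, all the $\lambda_i$ are equal. Otherwise, three distinct $\lambda_i$ would make the affine function $P(N,\cdot)$ vanish identically, which forces $\Delta=0$. So the spatial eigenvalues are always of the form $(\lambda,\lambda,\mu)$.

If $\mu=\lambda$, the equation $m^2U(\lambda,\lambda,\lambda)=\rho_K$ has finitely many roots, and (4) then fixes $N$. If $\mu\ne\lambda$, the equations $P(N,\lambda)=0$ and $m^2U(N,\lambda,\lambda)=-p_K$ become

$$
\beta_2(N+\lambda)+\beta_3N\lambda=-\beta_1,\qquad \beta_1(N+\lambda)+\beta_2N\lambda=-\beta_0-p_K/m^2 .
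$$

This linear system for $N+\lambda$ and $N\lambda$ has determinant $\Delta$. It fixes the unordered pair $\{N,\lambda\}$, and (4) then fixes $\mu$.

Thus only finitely many sets of eigenvalues are possible at each time. By continuity, the eigenvalues are constant on each slice. With $d\tau=Ndt$, $A=a\lambda$ and $B=a\mu$, we obtain

$$
f=-d\tau^2+\bar f_{ij}dx^idx^j,\qquad \bar f_{ij}=A^2\delta_{ij}+(B^2-A^2)n_in_j . \tag{5}
$$

Here $A$ and $B$ depend only on $\tau$, while the unit vector $n$ may still depend on all four coordinates.

**The axis does not rotate.** Let a prime denote $\partial_\tau$. Flatness of $f$ requires

$$
\bar f''=\tfrac12\bar f'\bar f^{-1}\bar f'. \tag{6}
$$

Work on a subinterval where $A\ne B$, and contract (6) twice with a Euclidean unit vector $v\perp n$. This gives

$$
2AA''+\frac{(B^2-A^2)(A^2+3B^2)}{2B^2}\,(v\cdot n')^2=0 .
$$

Taking $v$ orthogonal to $n'$ as well shows that $A''=0$. A general $v$ then gives $n'=0$, and the $nn$ component of (6) gives $B''=0$.

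**The axis is constant in space.** For the metric $f$, each slice has constant principal curvatures $A'/A$, $A'/A$ and $B'/B$.

Suppose first that they coincide on a subinterval. This includes the case $A\equiv B$. By the Gauss equation, $\bar f$ has constant curvature $-(A'/A)^2$. But (5) is bounded above and below by multiples of $\delta_{ij}$, so it is complete and its balls have polynomial volume growth. It cannot be hyperbolic, and therefore $A'=B'=0$.

By (3), conservation of the mass term reads

$$
\sum_iP_{0i}\left[\partial_t(a\lambda_i)-N\dot a\right]=0 . \tag{7}
$$

For constant $A,B$ and $\dot a\neq0$ this becomes

$$
3\beta_1+\frac{2\beta_2(2A+B)}{a}+\frac{\beta_3A(A+2B)}{a^2}=0 .
$$

This forces $a$ to be constant, a contradiction. The special case $A=B$ is the no-go of Ref. [3].

Hence there is a subinterval on which $A\neq B$ and $A'/A\ne B'/B$. Let $\hat n_i=Bn_i$, and let $\nabla$ be the connection of $\bar f$. The Codazzi equation says

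$$
\nabla_i(\hat n_j\hat n_k)=\nabla_j(\hat n_i\hat n_k).
$$

Contracting with $\hat n^k$ shows that $\hat n$ is closed, so $\hat n^j\nabla_j\hat n_k=0$. Contracting with $\hat n^j$ then gives $\nabla_i\hat n_k=0$.

The metric $\delta_{ij}$ is a constant linear combination of $\bar f_{ij}$ and $\hat n_i\hat n_j$, so it is parallel too. Thus $\nabla$ is the Euclidean connection, $n$ is a constant vector, and $\bar f$ is flat. The Gauss equation for the plane orthogonal to $n$ now gives $A'=0$. Choosing $z$ along $n$ and shifting $\tau$, we find

$$
f=-d\tau^2+b^2\left[(dx^1)^2+(dx^2)^2\right]+c^2\tau^2dz^2,\qquad c\neq0. \tag{8}
$$

Uniqueness for the ordinary differential equation (6) extends (8) to the whole interval. Since $f$ determines $\phi^a$ up to a Poincaré transformation, we have arrived at (1). Appendix A solves the remaining equations and excludes the fluid mixtures, which completes the proof.

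We note that the cosmological-constant alternative is always degenerate. Suppose $Y$ is a constant multiple of the identity and all six $P_{ab}$ are nonzero on an open set. By (3), $X=\lambda+\mathcal N$ with $\mathcal N$ nilpotent. Then

$$
Y=U(\lambda,\lambda,\lambda)-\mathcal N\left[P(\lambda,\lambda)+O(\mathcal N)\right],
$$

so $\mathcal N=0$ and $\lambda$ is locally constant. This makes $g=f/\lambda^2$ flat. Wherever $g$ is curved, therefore, some $P_{ab}$ vanishes. For diagonal $X$, these numbers multiply the Maxwell terms of the Stückelberg fluctuations, as we will see in Section 4. To keep all of these terms with ordinary matter, one has to leave exact FRW.

## 3 Homogeneous cosmology at high densities: $\rho\gg\rho_{\rm co}$

We keep (1), with $b,c>0$, and take

$$
ds^2=-dt^2+a^2\left[(dx^1)^2+(dx^2)^2\right]+a_3^2\,dz^2 . \tag{9}
$$

Both metrics are invariant under all spatial translations. The homogeneous ansätze in Appendix B of Ref. [3] have $\phi^a$ affine in the spatial coordinates, so they do not include (1). The matter may consist of comoving barotropic fluids, or of a canonical scalar with a smooth potential.

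**(II)** *Let $\beta_1\neq0$ and $(\beta_2,\beta_3)\ne(0,0)$. Take any flat FRW solution of GR with $H>0$ and $\dot H<0$ on a compact time interval $I$. There are constants $b,c$ such that, for every sufficiently small $m$, the theory (2) with the same matter has an exact solution (1), (9) on $I\times\mathbb R^3$. Its scale factors, expansion rates and matter variables differ from those of GR by $O(m^2)$, uniformly on $I$.*

On this ansatz $X={\rm diag}(N,\lambda,\lambda,\mu)$, with $N=\dot\tau$, $\lambda=b/a$ and $\mu=c\tau/a_3$. We use the abbreviations

$$
H=\frac{\dot a}{a},\qquad H_3=\frac{\dot a_3}{a_3},\qquad \theta=2H+H_3,\qquad \sigma=\frac c{a_3},
$$

$$
P=P(\lambda,\lambda),\qquad Q=\beta_2+\beta_3\lambda,\qquad P_\perp=P(\lambda,\mu)=P+Q(\mu-\lambda),\qquad \ell=\frac P{2Q}.
$$

The nontrivial Einstein equations are

$$
H^2+2HH_3=\rho+m^2U(\lambda,\lambda,\mu), \tag{10}
$$

$$
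\begin{aligned}
2\dot H+3H^2&=-p+m^2U(N,\lambda,\lambda),\\
\dot H+\dot H_3+H^2+HH_3+H_3^2&=-p+m^2U(N,\lambda,\mu).
\end{aligned} \tag{11}
$$

Using $\dot\lambda=-H\lambda$ and $\dot\mu=N\sigma-H_3\mu$, conservation of the mass term reduces to

$$
\mathcal C\equiv2P_\perp H+P(H_3-\sigma)=0 . \tag{12}
$$

This is the constraint that froze the scale factor in Ref. [3]. Here it contains $\tau$ through $\mu$. When $QH\ne0$, it determines $\tau$ and leaves the expansion free.

First set $m=0$ in (10) and (11), and let $a_3=a$ be the given GR solution. Define

$$
q=-\frac{a\ddot a}{\dot a^2},\qquad y=\frac{\sigma}{H}=\frac c{\dot a},\qquad r=\frac\lambda\ell,\qquad \zeta=\frac{\beta_3\ell}Q=\frac12\Big(1-\frac\Delta{Q^2}\Big),\qquad u=r(1-\zeta)-1 .
$$

Then $\dot y=qHy$ and $\dot\ell=-(1+u)H\ell$. Eq. (12) and its time derivative give

$$
\mu=\ell\,(r+y-3),\qquad N=\ell\left[q-u\Big(1-\frac3y\Big)\right]. \tag{13}
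$$

Call $(b,c)$ admissible if $PQ\neq0$ and both expressions in (13) are positive throughout $I$.

Admissible constants exist. As $b\to0$, the function $\ell$ has a fixed sign on $I$ and $r\to0$. Also $u\to-1$ if $\beta_2\neq0$, and $u\to-2$ if $\beta_2=0$. If $\ell>0$, take $c$ large; then $\mu/\ell$ and $N/\ell$ are positive, because $q>-1$. If $\ell<0$, take $c$ small; then both ratios are negative.

Every admissible choice continues to $m\ne0$. To see this, solve (11) for $\dot H$ and $\dot H_3$, and substitute into $\dot{\mathcal C}=0$. The result is affine in $N$, and the coefficient of $N$ is

$$
2QH\sigma+m^2P\left(2P_\perp-\tfrac12P\right). \tag{14}
$$

This is nonzero at $m=0$, so we can solve for $N$. Together with $\dot\tau=N$ and the matter equations, we obtain a first-order system for $(a,a_3,H,H_3,\tau)$ and the matter variables. Near the GR trajectory it is smooth in these variables and in $m^2$.

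At the initial time, keep $a$, $a_3$, $H$ and the matter variables at their GR values. Fix $\tau$ by (12), and solve (10) for $H_3$. The implicit function theorem applies because the $H_3$ derivative of (10) is $2H\neq0$ at $m=0$. Smooth dependence on parameters then gives a solution on all of $I$. It lies within $O(m^2)$ of the GR trajectory and has $N,\mu>0$.

By construction $\mathcal C=0$ for all times. The Bianchi identity then shows that the difference $\mathcal E$ of the two sides of (10) obeys $\dot{\mathcal E}+\theta\mathcal E=0$. Hence (10) also holds for all times, which proves (II).

For example, (II) applies to the model $\alpha_3=\alpha_4=0$ and to any finite stretch of a radiation–matter–$\Lambda$ history. The mass term is not a cosmological constant on these solutions, since $\rho_K=m^2[U(\lambda,\lambda,\lambda)+P\ell(y-3)]+O(m^4)$ in general varies with time.

## 4 Fluctuations at short distances: $k\gg H$

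From now on the matter is a canonical scalar. A suitable potential reproduces any history with $\dot H<0$.

We use the standard short-distance notion of stability. Keep the terms of the quadratic action with the most derivatives, freeze their coefficients, and eliminate gauge and constrained variables. We call a background *stable* if five gravitational modes and the matter mode remain, with positive-definite energy for every direction of the wave vector. This excludes ghosts, gradient instabilities and vanishing kinetic terms.

**(III)** *In each case below there are admissible $b,c$ such that, for all sufficiently small $m>0$, the exact solution constructed in Section 3 is stable on $I\times\mathbb R^3$.*

*(a) The couplings satisfy $\beta_3>0>\beta_2$, and $I$ is any compact interval on which $0<q<1/4$, that is, $-1/3<w<-1/6$.*

*(b) The couplings are close to $(\beta_1,\beta_2,\beta_3)=(1,-2,4)$, the GR solution is $a\propto t^{2/3}$, and it expands by a factor of ten during $I$.*

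*(c) The polynomial $P(\lambda,\lambda)$ has a root $\lambda_*>0$ at which $Q>0$, the GR solution is any one with $H>0$ and $\dot H<0$, and $I$ is a sufficiently short interval, independent of $m$, around any chosen time.*

Case (c) includes all models with $\beta_3=0$ and $\beta_1<0$.

Let $\xi_a$ be the Stückelberg fluctuations and $h_{ab}$ the metric fluctuations. All components and spatial derivatives refer to the orthonormal frame of (9), and $F=d\xi$. Write $H_i=(H,H,H_3)$ and $\sigma_i=(0,0,\sigma)$. Appendix B shows that the terms quadratic in $\xi$ are exactly $\sqrt{-g}\,m^2\mathcal L_\xi$, where

$$
\mathcal L_\xi=\frac12\sum_i\epsilon_i(F_{0i}-j_i\xi_i)^2-\frac12\sum_{i<j}\nu_{ij}F_{ij}^2+\frac12\mathcal M\,\xi_0^2-\frac12\sum_iW_i\,\xi_i^2 . \tag{15}
$$

The coefficients are

$$
\begin{gathered}
\epsilon_i=\frac{P_{0i}}{N+\lambda_i},\qquad \nu_{ij}=\frac{P_{ij}}{\lambda_i+\lambda_j},\qquad \mathcal M=2QH\sigma,\\
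j_i=H_i-\sigma_i+\frac{s_i}{\epsilon_i},\qquad W_i=G_i+\frac{s_i^2}{\epsilon_i},\qquad G_i=\dot s_i+(\theta-2\sigma_i)s_i+\mathcal M\delta_{i3},\\
s_1=s_2=(\beta_2+\beta_3\mu)H+Q(H_3-\sigma),\qquad s_3=2QH .
\end{gathered} \tag{16}
$$

Now put $\xi_a=A_a+\partial_a\pi$, so that $F=dA$. No term has more than two derivatives. The terms with exactly two are

$$
\mathcal L_{\rm EH}(h)+\mathcal L_{\rm matter}+m^2\mathcal L_{A\pi}+m^2\pi\sum_{a<b}P_{ab}\,R^{ab}{}_{ab}(h). \tag{17}
$$

Here $\mathcal L_{A\pi}$ is (15) with each undifferentiated $\xi_a$ replaced by $\partial_a\pi$, and $R^{ab}{}_{ab}$ is a single component of the linearized Riemann tensor. At this order the matter fluctuation is a decoupled canonical scalar.

We claim that the background is stable for small $m$ if the following inequalities hold throughout $I$ at $m=0$:

$$
\epsilon_i,\ \nu_{ij},\ \mathcal M,\ W_i>0,\qquad \sqrt{W_1/\epsilon_1}+\sqrt{W_3/\epsilon_3}>|j_1-j_3| . \tag{18}
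$$

Consider $\mathcal L_{A\pi}$ first. The momentum $D_i$ conjugate to $A_i$ obeys the Gauss law $\partial_iD_i=0$. We may therefore subtract $j_*D_i\partial_i\pi$ from the Hamiltonian density, for any constant $j_*$. This gives

$$
\mathcal H=\frac{p_\pi^2}{2\mathcal M}+\frac12\sum_{i<j}\nu_{ij}F_{ij}^2+\sum_i\left[\frac{D_i^2}{2\epsilon_i}+(j_i-j_*)D_i\partial_i\pi+\frac{W_i}2(\partial_i\pi)^2\right]. \tag{19}
$$

The last inequality in (18) allows us to choose $j_*$ with $|j_i-j_*|<\sqrt{W_i/\epsilon_i}$ for every $i$. Each bracket in (19) is then positive definite. So $\pi$ and the two transverse components of $A_i$ carry positive energy.

Next we include the mixing with the metric. Eq. (17) is invariant under linearized diffeomorphisms. We may thus set $h_{00}=-2\Phi$, $h_{0i}=B_i$ and $h_{ij}=-2\Psi\delta_{ij}+\gamma_{ij}$, with $B_i$ transverse and $\gamma_{ij}$ transverse and traceless. In Fourier space,

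$$
\mathcal L_{\rm EH}=\tfrac18\left(\dot\gamma_{ij}^2-k^2\gamma_{ij}^2\right)-3\dot\Psi^2+k^2\Psi^2-2k^2\Phi\Psi+\tfrac14k^2B_i^2 .
$$

In the mixing term, $R^{0i}{}_{0i}=\frac12\ddot h_{ii}-\partial_i\dot B_i-\partial_i^2\Phi$ (no sum), while $R^{ij}{}_{ij}$ contains only spatial derivatives of the spatial metric. Thus $\Phi$ is a Lagrange multiplier, which imposes

$$
\Psi=\frac{m^2\pi}2\sum_iP_{0i}\frac{k_i^2}{k^2}.
$$

The field $B_i$ is auxiliary, and its equation gives $B_i=O(m^2\dot\pi/k)$.

Eliminating these fields leaves the two modes $\gamma_{ij}$, the matter scalar and $m^2\mathcal L_{A\pi}$. The only additional terms have the forms

$$
m^2\dot\pi\dot\gamma,\qquad m^2k^2\pi\gamma,\qquad m^4\dot\pi^2,\qquad m^4k^2\pi^2 .
$$

Their coefficients are bounded functions of $t\in I$ and of the direction of $\vec k$. After the rescaling $(A,\pi)\to(A,\pi)/m$, they are $O(m)$ corrections to a uniformly positive quadratic form. The coefficients (16) themselves change by $O(m^2)$. The energy therefore stays positive for small $m$, as claimed.

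It remains to satisfy (18) together with $N,\mu>0$. In all three cases we will have $\ell>0$ and $Q>0$. We can then divide each quantity by its overall positive factor built from $H$, $\ell$ and $Q$, which does not affect (18). Inserting (13) into (16), and writing $n=N+r$, we get

$$
\begin{gathered}
N=q-u\Big(1-\frac3y\Big),\qquad \mu=r+y-3,\qquad \mathcal M=2y,\\
\epsilon_1=\frac{y-1}n,\qquad \epsilon_3=\frac2{n+y-3},\\
P_{13}=2+N-r,\qquad P_{12}=y-1+(N-r)\left[1+\zeta(y-3)\right],\\
s_1=2-y+\zeta(y-3),\qquad s_3=2,\qquad j_1=1+\frac{ns_1}{y-1},\qquad j_3=n-2,\\
G_1=-2(q+y-2)+\zeta\left[3q+(1-u)(y-3)+r(y-2)\right],\\
G_3=-2(q+y-2)-2\zeta r,\qquad W_3=\frac{6u}y .
\end{gathered} \tag{20}
$$

For (a) and (b) we take $c$ large, so that $y\to\infty$ uniformly on $I$. In this limit $N\to q-u$, and

$$
\frac{W_1}{\epsilon_1}\to n\left[(1-\zeta)^2n-2+\zeta(1-u+r)\right],\qquad \frac{W_3}{\epsilon_3}\to3u,\qquad j_3-j_1\to(2-\zeta)n-3 .
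$$

At $\zeta=1/2$ one has $r=2+2u$ and $n\to q+u+2$. Both $P_{13}$ and $2P_{12}/y$ then tend to $q-3u$. All the conditions reduce to

$$
0<u<\frac q3,\qquad \sqrt{(q+u+2)(q+3u)}+2\sqrt{3u}>3(q+u). \tag{21}
$$

**Case (a).** Take $b$ large, so that $\lambda$ and $Q$ are large and positive throughout $I$. Then $\ell>0$ and $\zeta\to1/2$. Moreover, $u=-\beta_2/Q+O(Q^{-2})$ tends to zero from above, so $W_3>0$. The other conditions have the limits $q>0$ and $q(q+2)>9q^2$, which together say $0<q<1/4$. Since these are strict, (18) holds for sufficiently large finite $b$ and $c$.

**Case (b).** At $(1,-2,4)$ we have $\zeta=1/2$, $\ell=(2\lambda-1)/4$ and $u=1/(2\lambda-1)$. Hence $u/(1+u)=a/(2b)$. Choose $b$ so that $u=1/70$ initially. A tenfold expansion brings $u$ to $10/61$, which is below $q/3=1/6$.

The left side of the second inequality in (21) is concave in $u$, and the right side is affine. It is therefore enough to check two points. At $u=1/70$ the left side exceeds $1.58$, while the right side is below $1.55$. At $u=1/6$ the two sides are $\sqrt{8/3}+\sqrt2$ and $2$. So (18) holds for large $c$, and by continuity it also holds for nearby couplings.

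**Case (c).** At the chosen time, fix $c$ so that $y=4/3$. Choose $b$ so that $\lambda$ approaches $\lambda_*$ from above. Then $\ell\to0^+$, $r\to\infty$, $\zeta=O(1/r)$ and $u=r+O(1)$. To leading order in $r$, eq. (20) gives

$$
N\simeq\tfrac54r,\qquad \mu\simeq r,\qquad n\simeq\tfrac94r,\qquad P_{12}\simeq P_{13}\simeq\tfrac14r,
$$

$$
W_1/\epsilon_1\simeq4n^2,\qquad W_3/\epsilon_3\simeq n^2,\qquad j_1\simeq2n,\qquad j_3\simeq n .
$$

All signs are as required, and the last inequality in (18) becomes $3n>n$. Fix $b$ close enough to the limit. The inequalities then persist on a neighborhood of the chosen time. This completes the proof of (III).

The Higuchi bound does not obstruct these solutions because the kinetic coefficient of $\pi$ is $m^2\mathcal M=2m^2QH\sigma$ at leading order. This is of order $m^2H^2$ and positive. On the isotropic branch of Ref. [9], the term of that order is negative whenever the vector modes are healthy.

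The result has definite limits. The required smallness of $m$ depends on $I$. At small $u$ the criterion (21) fails for $q>1/4$, so the argument does not give arbitrarily long stable matter or radiation eras. We have not studied modes with $k\lesssim H$, nor the scale at which interactions become strong. The latter needs particular attention in case (a), where $\pi$ travels slowly along the axis, with squared speed $W_3/\mathcal M=3u/y^2$ as $m\to0$.

## Appendix A: The exceptional FRW solutions

Here we finish the proof of (I). We may assume $\Delta\neq0$, since for $\beta_2=\beta_3=0$ the case $A\equiv B$ was the only one and has been excluded. Use the notation of Section 3 with $a_3=a$, and rescale the comoving coordinates so that $b=1$.

Isotropy of the pressure requires $P(N,\lambda)=P+Q(N-\lambda)=0$. Since $P\ne0$ by (4), this implies $Q\neq0$. Together with (12), it gives

$$
N=\frac{1-2L}a,\qquad c\tau=1+L(y-3),\qquad y=\frac c{\dot a}, \tag{A1}
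$$

where

$$
\Pi=a^2P=\beta_1a^2+2\beta_2a+\beta_3,\qquad L=a\ell=\frac{\Pi}{2(\beta_2a+\beta_3)} .
$$

The relation $N=\dot\tau$ reads $d(c\tau)/da=yN$. Using $d\ln\Pi/da=(2L-1)/(aL)$, it becomes a first-order equation for $Z=\Pi Ly$:

$$
\dot a=\frac{c\,\Pi L}{Z},\qquad \frac{dZ}{da}=3\Pi\frac{dL}{da}. \tag{A2}
$$

Up to a time translation, the expansion history thus depends only on $c$ and one integration constant. It is independent of $m$ and of the matter.

Conversely, any solution of (A1) and (A2) with $N,\mu>0$ is an exact flat FRW solution, provided the matter density is $\rho=3H^2-\rho_K$ and its pressure follows from conservation. The family is not empty. For $\alpha_3=\alpha_4=0$, the data $a=1$, $y=6/5$ give $N=2$, $\mu=19/10$ and $\rho_K+p_K=-m^2/10$.

Now suppose that $\rho$ is a finite sum of powers $a^{-3(1+w)}$ with $w\ge-1$. The Friedmann equation becomes

$$
\frac{3c^2\Pi^2L^2}{a^2Z^2}=\mathcal R(a)+m^2\,\frac{Z-3\Pi L}{a^3},\qquad \mathcal R=\rho+m^2U(a^{-1},a^{-1},a^{-1}). \tag{A3}
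$$

The function $\mathcal R$ continues analytically along every path that avoids $a=0$, and it is bounded as $a\to+\infty$. Since (A3) holds on an interval, it holds under analytic continuation. There are three cases.

*Case $\beta_2\beta_3\ne0$.* At $a_1=-\beta_3/\beta_2$, the function $\Pi\,dL/da$ has residue

$$
-\frac{1}{2\beta_2}\,\Pi\frac{d\Pi}{da}\Big|_{a_1}=\frac{\beta_3\Delta^2}{\beta_2^4}\neq0 .
$$

So $Z$ takes infinitely many values as $a$ circles $a_1$. But (A3) is a cubic equation for $Z$ whose coefficients are single valued near $a_1$. This is a contradiction.

*Case $\beta_3=0$.* Here $N=-\lambda-\beta_1/\beta_2$ must be positive, so $\beta_1\neq0$. Then $Z$ is a cubic polynomial, with $dZ/da\propto a(a-a_0)$ and $a_0=-2\beta_2/\beta_1$. The right side of (A3) has no pole at $a\ne0$, so the only possible roots of $Z$ are $0$ and $a_0$. A root at either point has multiplicity exactly two, which is impossible for all the roots of a cubic.

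*Case $\beta_2=0$.* Here $\beta_1\beta_3\neq0$, $L=\Pi/(2\beta_3)$ and $Z=3\Pi^2/(4\beta_3)+C$. This polynomial has a nonzero root. By the same absence of poles it must be a root of $\Pi$, so $C=0$. The left side of (A3) is then proportional to $a^{-2}$, while the right side grows like $-3m^2\beta_1^2a/(4\beta_3)$. This is again a contradiction, and (I) is proved.

On the excluded curve $\Delta=0$, $\beta_3\ne0$, eq. (4) leaves one further possibility, namely $N=-\beta_2/\beta_3$. In that case $p_K$ is constant, so the mass term acts as a cosmological constant plus dust. We have not classified those flat solutions.

## Appendix B: The quadratic action

We use the vierbein form of the potential [15], in which an auxiliary Lorentz transformation replaces the matrix square root.

Let $e^a$ be the diagonal orthonormal coframe of (9). Take the perturbed coframe to be $Ee$, with $E=1+h/2$. Define $\xi^a$ by $\delta\phi^{1,2}=\xi^{1,2}$ and

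$$
\delta\phi^0=\xi^0\cosh cz+\xi^3\sinh cz,\qquad \delta\phi^3=\xi^0\sinh cz+\xi^3\cosh cz .
$$

Then $(X+\Xi)e$ is exactly an orthonormal coframe of $f$, where

$$
\Xi^a{}_0=\dot\xi^a,\qquad \Xi^0{}_i=\partial_i\xi^0+\sigma_i\xi^i,\qquad \Xi^i{}_j=\partial_j\xi^i+\sigma_i\delta^i_j\,\xi^0 .
$$

All sums in this appendix are written explicitly.

The perturbed square root is $\tilde XE^{-1}$, with $\tilde X=e^\omega(X+\Xi)$. The antisymmetric matrix $\omega_{ab}$ is fixed by requiring this root to be symmetric. To first order,

$$
\omega_{ab}=\frac{\hat{\mathcal F}_{ab}}{\lambda_a+\lambda_b},\qquad \hat{\mathcal F}_{ab}=\mathcal F_{ab}+\tfrac12(\lambda_a-\lambda_b)h_{ab},\qquad \mathcal F_{ab}=\Xi_{ba}-\Xi_{ab},
$$

with $\lambda_0=N$. The second-order part of $\omega$ drops out of the quadratic action, because $\omega X$ has zero diagonal.

The potential $\mathcal V=\det E\;V(\tilde XE^{-1})$ is obtained from the polynomial $\det(E+s\tilde X)$ by replacing $s^n$ with $\beta_n$, where $\beta_4=0$. Define $S_{ab}=\beta_2+\beta_3(\lambda_c+\lambda_d)$, so that $\partial V/\partial\lambda_a=P_{ab}+\lambda_bS_{ab}$. Expanding the determinant in $2\times2$ minors, the second-order terms containing $\omega$ are

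$$
\sum_{a<b}\eta^{aa}\eta^{bb}P_{ab}\left[\omega_{ab}\hat{\mathcal F}_{ab}-\tfrac12(\lambda_a+\lambda_b)\omega_{ab}^2\right].
$$

Substituting for $\omega$ and adding the remaining terms gives

$$
\begin{aligned}
\mathcal V_2={}&\sum_{a<b}\frac{\eta^{aa}\eta^{bb}P_{ab}}{2(\lambda_a+\lambda_b)}\hat{\mathcal F}_{ab}^2+\sum_{a<b}S_{ab}\left(\Xi^a{}_a\Xi^b{}_b-\Xi^a{}_b\Xi^b{}_a\right)\\
&+\frac12\sum_{a\ne b}P_{ab}\left(h^a{}_a\Xi^b{}_b-h^a{}_b\Xi^b{}_a\right)+O(h^2),
\end{aligned} \tag{B1}
$$

where the $O(h^2)$ terms have no derivatives.

Set $h=0$, and integrate the second sum by parts with the measure $a^2a_3$. It becomes

$$
-\sum_is_i\,\xi^0\partial_i\xi^i-\tfrac12\mathcal M\left[(\xi^0)^2-(\xi^3)^2\right],
$$

with

$$
s_i=\dot S_{0i}+(\theta-H_i)S_{0i}-\sum_{j\ne i}S_{ij}\sigma_j,\qquad \mathcal M=(\partial_t+\theta)(S_{03}\sigma).
$$

Since $\dot\lambda_i=N\sigma_i-H_i\lambda_i$ and $\dot\sigma=-H_3\sigma$, these are the values quoted in (16).

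With $\xi_0=-\xi^0$, we have $\mathcal F_{ij}=F_{ij}$ and

$$
\mathcal F_{0i}=\dot\xi_i+\sigma_i\xi_i-\partial_i\xi_0=F_{0i}-(H_i-\sigma_i)\xi_i .
$$

In $\mathcal L_\xi=-\mathcal V_2$, the $s_i$ terms equal $\sum_is_i\xi_i\partial_i\xi_0$ up to a total derivative. Eliminate $\partial_i\xi_0$ in favor of $\mathcal F_{0i}$, and integrate $\xi_i\dot\xi_i$ by parts. The result is

$$
\mathcal L_\xi=\sum_i\left[\tfrac12\epsilon_i\mathcal F_{0i}^2-s_i\xi_i\mathcal F_{0i}-\tfrac12G_i\xi_i^2\right]-\tfrac12\sum_{i<j}\nu_{ij}F_{ij}^2+\tfrac12\mathcal M\xi_0^2 .
$$

Completing the square gives (15).

Finally, restore $h$ and put $\xi_a=A_a+\partial_a\pi$. The tensor $\mathcal F$ contains at most one derivative of $A$ or $\pi$. The only two-derivative mixing with $h$ therefore comes from the third sum in (B1), with $\Xi_{ab}\to\partial_a\partial_b\pi$. Integrating by parts twice, and using

$$
R_{abab}=\tfrac12\left(2\partial_a\partial_bh_{ab}-\partial_a^2h_{bb}-\partial_b^2h_{aa}\right),
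$$

gives the last term of (17).
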